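\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tX}{\widetilde{X}}

\title{Convergence of Harmonic Metrics for Large Representations in the General Linear Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the harmonic metrics of Donaldson and Corlette for representations of a fundamental group in $GL_N(\C)$ as $N\to\infty$. On the circle, the harmonic bundle records the eigenvalues of a non-normal matrix, and convergence in $*$-distribution does not determine its limit. We prove that this instability disappears, on every closed manifold, for bounded representations that satisfy an expansion inequality. If they converge in $*$-distribution, then the energy, the distribution of the Higgs field and the Wilson loops of the unitary connection converge as well. The result is deterministic, and it fails without expansion. It applies almost surely to representations built from two or more independent multiplicative Brownian motions, at every positive time.
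\end{abstract}

\noindent\textit{Mathematics Subject Classification:} 60B20, 46L54, 53C43, 53C07.

\section{Introduction}

\paragraph{Eigenvalues and harmonic metrics.}
Let $X$ be a closed connected Riemannian manifold with fundamental group $\Gamma$. A representation $\rho:\Gamma\to GL_N(\C)$ defines a flat vector bundle $(V_\rho,D)$ over $X$. Every Hermitian metric $h$ on $V_\rho$ splits the flat connection as
\[
D=\nabla_h+\Psi_h,
\]
where $\nabla_h$ is a unitary connection and $\Psi_h$ is a $1$-form with self-adjoint values. Write $\tr=\frac1N\Tr$ and $\|A\|_2^2=\tr(A^*A)$. The \emph{energy} of $h$ is $E(h)=\int_X\|\Psi_h\|_2^2$, and its critical points are the \emph{harmonic metrics}.

Donaldson \cite{Donaldson} and Corlette \cite{Corlette} proved that a harmonic metric exists when $\rho$ is semisimple. If $\rho$ is irreducible, it is unique up to a constant factor, so the \emph{harmonic bundle} $(\nabla_h,\Psi_h)$ depends only on $\rho$. On a Riemann surface this pair solves Hitchin's equations, and the $(1,0)$-part of $\Psi_h$ is the Higgs field. This is the passage from representations to Higgs bundles in the non-abelian Hodge correspondence \cite{Hitchin,Simpson}.

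When $X=\R/\mathbb{Z}$, a semisimple representation is a diagonalizable invertible matrix. A harmonic metric makes this matrix normal. The field $\Psi_h$ then records the moduli of its eigenvalues, and the holonomy of $\nabla_h$ records their arguments. The harmonic bundle is thus a version of the spectrum for several non-commuting matrices.

\paragraph{Large-$N$ limits.}
Free probability describes large matrices through their $*$-distribution, that is, the normalized traces of words in the matrices and their adjoints \cite{Voiculescu}. For a non-normal matrix, convergence in $*$-distribution does not imply convergence of the eigenvalue distribution; see \cite{Sniady}. The usual way to close this gap is to bound small singular values, with arguments adapted to each random model. Eigenvalue convergence was obtained only recently for Brownian motion on $GL_N(\C)$ \cite{BCKP} and for arbitrary polynomials in GUE matrices \cite{CKMYZ}.

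We consider the same problem with the circle replaced by $X$: \emph{does the harmonic bundle of a large non-unitary representation have a limit?} We have not seen this question stated in print. The closest work we know is that of Song \cite{Song}, on harmonic maps into spheres that are equivariant under random unitary representations. There the target is compact. Here a metric is a map into the non-compact space $GL_N(\C)/U(N)$, and the difficulty is that it may escape to infinity as $N$ grows.

\paragraph{The model.}
Fix a finite symmetric generating set $S$ of $\Gamma$. We call $\rho$ \emph{$K$-bounded} if $\|\rho(s)\|\leq K$ for all $s\in S$. A family $A_1,\dots,A_m$ of matrices is \emph{$\kappa$-expanding}, where $\kappa>0$, if
\begin{equation}\label{eq:exp}
\sum_{i=1}^m\|(1-P)A_iP\|_2^2\geq\kappa\min(\tr P,\,1-\tr P)
\quad\text{for every orthogonal projection }P.
\end{equation}
We call $\rho$ $\kappa$-expanding if the family $(\rho(s))_{s\in S}$ is. Such a representation is irreducible. For unitary matrices, \eqref{eq:exp} is the edge expansion of quantum expanders \cite{Hastings,LQWWZ}.

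Our random examples use the multiplicative Brownian motions of Driver, Hall and Kemp \cite{DHK}. Let $Z_t=e^{i\theta}(aW_t+ibW'_t)$, where $\theta,a,b$ are real and $W,W'$ are independent Hermitian Brownian motions with entries of variance $t/N$. Put $\lambda=a^2+b^2$ and $\tau=\lambda-e^{2i\theta}(a^2-b^2)$, and assume $\lambda>0$. The process $G_{\lambda,\tau}$ solves
\[
dG=G\big(i\,dZ-\tfrac12(\lambda-\tau)\,dt\big),\qquad G(0)=1.
\]

\paragraph{Results.}
In the following theorem the dimensions of the representations are arbitrary.

\begin{theorem}\label{thm:main}
Let $(\rho_n)$ be a sequence of $K$-bounded, $\kappa$-expanding representations of $\Gamma$ such that $(\rho_n(s))_{s\in S}$ converges in $*$-distribution. Let $(\nabla_n,\Psi_n)$ be their harmonic bundles. Then, as $n\to\infty$:
\begin{enumerate}
\item[(a)] The symmetric tensors $(v,w)\mapsto\tr[\Psi_n(v)\Psi_n(w)]$ converge in $L^1(X)$. In particular, the energies converge.
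\item[(b)] For continuous vector fields $v_1,\dots,v_m$ and bounded Lipschitz functions $f_1,\dots,f_m$ on $\R$, the functions $\tr[f_1(\Psi_n(v_1))\cdots f_m(\Psi_n(v_m))]$ converge in $L^2(X)$.
\item[(c)] For every piecewise smooth loop $c$ in $X$, the Wilson loop $\tr\mathrm{Hol}_{\nabla_n}(c)$ converges.
\end{enumerate}
All the limits depend only on $X$ and the limiting $*$-distribution.
\end{theorem}

On a Riemann surface, let $\phi_n$ be the Higgs field. The quadratic differentials $\tr\phi_n^2$ are holomorphic, so (a) implies that they converge uniformly.

\begin{cor}\label{cor:BM}
Let $t>0$ and $r\geq2$, and let $G_1,\dots,G_r$ be independent copies of $G_{\lambda,\tau}(t)$ in dimension $N$. Let $\rho_N$ be representations in which each $\rho_N(s)$, $s\in S$, is a fixed expression in the $G_i^{\pm1}$ and their adjoints, formed by linear combinations, products and exponentials. Assume that $\rho_N(\gamma_1)=G_1$ and $\rho_N(\gamma_2)=G_2$ for some fixed $\gamma_1,\gamma_2\in\Gamma$. Then, almost surely, $\rho_N$ is irreducible for large $N$, and the conclusions of Theorem \ref{thm:main} hold with deterministic limits.
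\end{cor}

This applies whenever $\Gamma$ maps onto a free group of rank $r$, in particular to all closed orientable surfaces of genus at least two. It also covers bent representations. For example, in genus two, put $M=G_1G_2G_1^{-1}G_2^{-1}$, fix $z\in\C$, and send the standard generators to $G_1$, $G_2$, $e^{zM}G_2e^{-zM}$ and $e^{zM}G_1e^{-zM}$.

Expansion enters through one inequality, whose constant does not depend on the dimension. Let $d(h,k)=\|\log(h^{-1/2}kh^{-1/2})\|_2$ be the invariant distance between positive definite matrices.

\begin{theorem}\label{thm:coercive}
Let $A_1,\dots,A_m\in GL_N(\C)$ be $\kappa$-expanding, with $\|A_i\|\leq K$. For every positive definite $h$ there is $c\in\R$ such that
\[
\|\log h-c\|_2\leq C\Big(1+\sum_{i=1}^m d(h,A_ihA_i^*)\Big),
\]
where $C$ depends only on $m$, $K$ and $\kappa$.
\end{theorem}

Irreducibility alone cannot replace expansion.

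\begin{proposition}\label{prop:counter}
Suppose that $\Gamma$ maps onto the free group of rank two. There are two uniformly bounded sequences of irreducible representations with the same limiting $*$-distribution, such that the harmonic energies tend to zero along one and stay bounded away from zero along the other.
\end{proposition}

These results have two limitations. Our estimates are in the normalized Hilbert--Schmidt norm, so we do not prove convergence of operator norms, nor of $\tr\phi_n^k$ for $k\geq3$. Also, a single matrix of size at least two is never expanding, so the theorems of \cite{BCKP,CKMYZ} are not special cases.

Several ideas in the proof are borrowed. The heat flow and the convexity of the energy are due to Eells and Sampson \cite{ES} and Hartman \cite{Hartman}. Properness of the displacement function is the hypothesis in the existence theory of Korevaar and Schoen \cite{KS}; Theorem \ref{thm:coercive} makes it uniform in $N$, by a form of Cheeger's level set argument. Spectral expansion was used to control the related problem of operator scaling in \cite{KLR,FM}. Finally, Guionnet and Shlyakhtenko \cite{GS} obtained large-$N$ limits of convex matrix models by running a dynamics for a long fixed time.

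\paragraph{Organization of the paper.}
Section \ref{sec:setup} fixes notation and recalls the facts that we use. Section \ref{sec:idea} states three intermediate results and deduces Theorem \ref{thm:main} and Corollary \ref{cor:BM} from them. Sections \ref{sec:estimate} and \ref{sec:flow} contain the deterministic estimates. The Appendix treats the Brownian model and proves Proposition \ref{prop:counter}.

\section{Setting, notation and standard facts}\label{sec:setup}

We write $\|\cdot\|$ for the operator norm, $\|A\|_1=\tr|A|$, and $\|A\|_{\HS}^2=\Tr(A^*A)$. The singular values of $A$ are $\sigma_1(A)\geq\sigma_2(A)\geq\cdots$. Constants denoted by $C$ never depend on $N$ or on the representation.

\paragraph{Metrics as equivariant maps.}
Let $\tX$ be the universal cover of $X$. Fix a compact set $F\subset\tX$ whose translates cover $\tX$, and a point $o\in F$. A metric on $V_\rho$ has the form $v^*h^{-1}w$, where $h$ maps $\tX$ to the positive definite matrices and
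\begin{equation}\label{eq:equiv}
h(\gamma x)=\rho(\gamma)h(x)\rho(\gamma)^*.
\end{equation}
In the flat trivialization,
\[
\Psi_h=\tfrac12\,dh\,h^{-1},\qquad \nabla_h=d-\Psi_h.
\]
Norms of endomorphisms of $V_\rho$ are taken with respect to the metric under consideration. With this convention, the map $h$ has speed $2\|\Psi_h(v)\|_2$ in the direction $v$ for the distance $d$.

\paragraph{Differential identities.}
Indices $i,j,k$ refer to a local orthonormal frame of $X$, and repeated indices are summed. The self-adjoint and skew-adjoint parts of the equation $D^2=0$ are
\begin{equation}\label{eq:flat}
\nabla_i\Psi_j=\nabla_j\Psi_i,\qquad R_{ij}=-[\Psi_i,\Psi_j],
\end{equation}
where $R$ is the curvature of $\nabla$. The \emph{tension} of $h$ is
\[
\T_h=\nabla_i\Psi_i=\tfrac12\big(\Delta h-\partial_ih\,h^{-1}\partial_ih\big)h^{-1},
\]
and $h$ is harmonic if and only if $\T_h=0$. A harmonic metric minimizes the energy; this is reproved in Section \ref{sec:flow}. Commuting derivatives and using \eqref{eq:flat} gives
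\begin{equation}\label{eq:bochner}
\nabla_j\T=\nabla_i\nabla_i\Psi_j-[\Psi_i,[\Psi_i,\Psi_j]]-\mathrm{Ric}_{jk}\Psi_k.
\end{equation}

\paragraph{A universal algebra.}
Fix $K\geq1$. Consider the $C^*$-algebra of bounded families $(b(\rho))_\rho$ of matrices, indexed by all $K$-bounded representations of all dimensions. Let $\B$ be the subalgebra generated, as a $C^*$-algebra, by the elements $\boldsymbol\rho(\gamma)=(\rho(\gamma))_\rho$. Every $b\in\B$ is a norm limit of $*$-polynomials in the $\boldsymbol\rho(s)$. Hence, for a sequence as in Theorem \ref{thm:main},
\begin{equation}\label{eq:conv}
\tr b(\rho_n)\ \text{converges, uniformly for $b$ in compact subsets of }\B,
\end{equation}
and the limit depends only on the limiting $*$-distribution.

For $j=0,1$, let $\mathcal C^j$ be the Banach space of $C^j$ maps from $\tX$ to the self-adjoint part of $\B$ that satisfy \eqref{eq:equiv} for $\boldsymbol\rho$. Its norm is the $C^j$ norm on $F$. Choose a smooth compactly supported $\chi\geq0$ on $\tX$ with $\sum_\gamma\chi(\gamma^{-1}x)=1$, and set
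\begin{equation}\label{eq:H0}
H_0(x)=\sum_{\gamma\in\Gamma}\chi(\gamma^{-1}x)\,\boldsymbol\rho(\gamma)\boldsymbol\rho(\gamma)^*.
\end{equation}
Then $H_0\in\mathcal C^1$ is positive and invertible. Each component $H_0(\rho)$ is a smooth metric on $V_\rho$. On $F$, these metrics, their inverses and their derivatives are bounded uniformly in $\rho$.

\paragraph{The heat semigroup.}
The heat kernel of $\tX$ has total mass one. By \cite{CLY}, for $0<t\leq1$ it satisfies
\[
p_t(x,y)+\sqrt t\,|\nabla_xp_t(x,y)|\leq Ct^{-\dim X/2}e^{-\mathrm{dist}(x,y)^2/(Ct)}.
\]
Volumes of balls in $\tX$ and norms of elements of $\mathcal C^j$ grow at most exponentially with the distance to $F$. Therefore $e^{t\Delta}$ is bounded on $\mathcal C^0$ and on $\mathcal C^1$, uniformly for $t\leq1$, and
\begin{equation}\label{eq:heat}
\|e^{t\Delta}f\|_{\mathcal C^1}\leq Ct^{-1/2}\|f\|_{\mathcal C^0},\qquad
\|e^{t\Delta}f-f\|_{\mathcal C^0}\leq Ct^{1/2}\|f\|_{\mathcal C^1}.
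\end{equation}

\paragraph{Brownian motions.}
We need the following consequence of the theorem of Banna, Capitaine and C\'ebron \cite[Corollary 1.2]{BCC}, applied to multiplicative increments. For $G_1,\dots,G_r$ as in Corollary \ref{cor:BM}, almost surely, the normalized trace and the operator norm of every polynomial in the $G_i^{\pm1}$ and their adjoints converge to finite deterministic limits. Convergence of the traces in special cases goes back to \cite{Biane,Cebron,Kemp}.

We also use the following It\^o rules, for adapted matrices $A$ and $B$:
\begin{equation}\label{eq:ito}
\begin{gathered}
dZ\,A\,dZ=(\lambda-\tau)\tr(A)\,dt,\qquad dZ\,A\,dZ^*=dZ^*A\,dZ=\lambda\tr(A)\,dt,\\
\Tr(A\,dZ)\Tr(B\,dZ)=(\lambda-\tau)\tr(AB)\,dt,\qquad |\Tr(A\,dZ)|^2=\lambda\tr(AA^*)\,dt.
\end{gathered}
\end{equation}
They show that $L=G_{\lambda,\tau}^{-1}$ solves $dL=\big(-i\,dZ-\frac12(\lambda-\tau)\,dt\big)L$.

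\section{Outline of the proof}\label{sec:idea}

We approximate the harmonic metric by running the heat flow from $H_0$. At each finite time the flow lies in $\B$, so its large-$N$ limit is given by \eqref{eq:conv}. By convexity, the error after time $t$ is controlled by the initial distance to the harmonic metric. Expansion bounds that distance uniformly in $N$, which lets us exchange the two limits. Here are the precise statements.

\begin{proposition}\label{prop:distance}
If $\rho$ is $K$-bounded and $\kappa$-expanding, its harmonic metric $h$ can be normalized so that
\[
\sup_X\|\Psi_h\|_2\leq C,\qquad \sup_X d(h,H_0(\rho))\leq C,
\]
where $C$ depends only on $X$, $S$, $K$ and $\kappa$.
\end{proposition}

\begin{theorem}\label{thm:flow}
There are positive invertible elements $H_t\in\mathcal C^1$, $t>0$, with the following property. Let $\rho$ be $K$-bounded, with a harmonic metric $h$. Then $E(H_t(\rho))\leq E(H_0(\rho))$, and there is a smooth isometry $u:(V_\rho,h)\to(V_\rho,H_t(\rho))$ such that
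\begin{equation}\label{eq:approx}
\int_X\|u^*\nabla_{H_t(\rho)}-\nabla_h\|_2^2+\|u^*\Psi_{H_t(\rho)}-\Psi_h\|_2^2
\leq\frac1{2t}\int_Xd(h,H_0(\rho))^2.
\end{equation}
\end{theorem}

\begin{proposition}\label{prop:BMexp}
For $G_1,G_2$ as in Corollary \ref{cor:BM}, there is $\kappa>0$ such that, almost surely, the pair $(G_1^{-1},G_2^{-1})$ is $\kappa$-expanding for all large $N$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:distance}, the right side of \eqref{eq:approx} is at most $C/t$ for every $\rho_n$. The energies of all the metrics involved are bounded by $C$.

Consider a quantity in (a) or (b). It is invariant under isometries of bundles, so we can compare it with the same quantity for $H_t(\rho_n)$. By \eqref{eq:approx}, the difference is at most $Ct^{-1/2}$ in the stated norm, uniformly in $n$. For (a) this is the Cauchy--Schwarz inequality. For (b) we use $\|f(A)-f(B)\|_2\leq\mathrm{Lip}(f)\|A-B\|_2$ for self-adjoint $A,B$.

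In the unitary frame $H_t^{1/2}$ we have $\Psi_{H_t}=\frac12H_t^{-1/2}\,dH_t\,H_t^{-1/2}$, which is continuous with values in $\B$. So, for fixed $t$, the quantity for $H_t(\rho_n)$ converges uniformly on $X$ by \eqref{eq:conv}. As $t$ is arbitrary, the original sequence is Cauchy. This proves (a) and (b).

For (c), we average over nearby loops. Choose vector fields $Y_1,\dots,Y_p$ that span every tangent space. Let $\Phi_a$ be the time-one flow of $\sum a_iY_i$, and put $c_a=\Phi_a\circ c$. Take $a$ uniform in the ball of radius $\eta$ in $\R^p$. For small $\eta$, the map $a\mapsto\Phi_a(x)$ is a submersion on this ball, and the law of $\Phi_a(x)$ has a density bounded by a constant $C_\eta$ independent of $x$.

By \eqref{eq:flat} and Proposition \ref{prop:distance}, the curvature of $\nabla_n$ satisfies $\|R_{ij}\|_1\leq2\|\Psi_i\|_2\|\Psi_j\|_2\leq C$. The variation formula for holonomy therefore gives
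\[
|\tr\mathrm{Hol}_{\nabla_n}(c_a)-\tr\mathrm{Hol}_{\nabla_n}(c)|\leq C\eta.
\]
The holonomies of two unitary connections along a loop differ, in $\|\cdot\|_2$, by at most the integral of the norm of their difference along that loop. Averaging over $a$ and using \eqref{eq:approx}, we obtain
\begin{equation}\label{eq:wilson}
\big|\tr\mathrm{Hol}_{\nabla_n}(c)-\mathbb E_a\tr\mathrm{Hol}_{\nabla_{H_t(\rho_n)}}(c_a)\big|\leq C\eta+C'_\eta t^{-1/2}.
\end{equation}
The holonomy of $\nabla_{H_t}$ along $c_a$ is the product of a fixed $\boldsymbol\rho(\gamma)$ and the solution of a linear differential equation with coefficients in $\B$. It thus lies in $\B$ and is continuous in $a$. By \eqref{eq:conv}, the average in \eqref{eq:wilson} converges. Choosing $\eta$ small and then $t$ large proves (c).

In each case the limit is a limit of limits of the form \eqref{eq:conv}, which gives the last assertion.
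\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BM}]
Enlarge $S$ to contain $\gamma_1^{\pm1}$ and $\gamma_2^{\pm1}$. Almost surely the norms $\|G_i^{\pm1}\|$ are eventually bounded by a constant. On bounded sets, exponentials are uniform limits of polynomials. So, almost surely, $\rho_N$ is eventually $K$-bounded for a fixed $K$, and it converges in $*$-distribution to a deterministic limit. It is eventually expanding by Proposition \ref{prop:BMexp}, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Estimating the harmonic metric}\label{sec:estimate}

\paragraph{The matrix inequality.}
Expansion forces some $A_i$ to move part of each top eigenspace of $h$ well outside a slightly larger one. A large drop in the eigenvalues of $h$ then creates many large singular values of $h^{-1/2}A_ih^{1/2}$.

\begin{proof}[Proof of Theorem \ref{thm:coercive}]
Let $s_1\geq\cdots\geq s_N$ be the eigenvalues of $\log h$. Let $P_k$ project onto the first $k$ vectors of a corresponding orthonormal eigenbasis, with $P_k=1$ for $k\geq N$. Put
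\[
B_i=h^{-1/2}A_ih^{1/2},\qquad d_i=d(h,A_ihA_i^*)=\|\log(B_iB_i^*)\|_2,\qquad \eta=\frac{\kappa}{4mK^2}.
\]
Define a nonincreasing function $b$ on $(0,\infty)$ by
\[
b(x)=\log^+\frac{2m}{\kappa}+\max_i\log^+\big(\sigma_{\lceil x\rceil}(B_i)^2\big)\quad\text{for }x\leq N,
\]
and $b(x)=0$ for $x>N$. Then
\begin{equation}\label{eq:bnorm}
\Big(\frac1N\int_0^\infty b(x)^2\,dx\Big)^{1/2}\leq\log^+\frac{2m}{\kappa}+\sum_id_i.
\end{equation}

Fix $1\leq k\leq N/2$, and let $j=j(k)=\lfloor\eta k\rfloor+1$. By \eqref{eq:exp}, there is $i$ with $\|(1-P_k)A_iP_k\|_{\HS}^2\geq4\eta K^2k$. The projection $P_{k+j-1}-P_k$ has rank at most $\eta k$. Hence $Q=(1-P_{k+j-1})A_iP_k$ satisfies
\[
\|Q\|_{\HS}^2\geq3\eta K^2k.
\]
In particular $Q\neq0$, so $k+j\leq N$. Since $Q$ has rank at most $k$ and norm at most $K$, we also have $\|Q\|_{\HS}^2\leq\eta kK^2+k\sigma_j(Q)^2$. Thus $\sigma_j(Q)^2\geq2\eta K^2=\kappa/(2m)$. On the other hand,
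\[
Q=\big[(1-P_{k+j-1})h^{1/2}\big]\,B_i\,\big[h^{-1/2}P_k\big],
\]
so $\sigma_j(Q)^2\leq e^{s_{k+j}-s_k}\sigma_j(B_i)^2$. Comparing the two bounds gives
\begin{equation}\label{eq:drop}
s_k-s_{k+j(k)}\leq b(j)\leq b(\eta k).
\end{equation}

Iterate $k\mapsto k+j(k)$ until the index exceeds $N/2$. Each step multiplies the index by at least $1+\eta$. With $c=s_{\lfloor N/2\rfloor+1}$, summing \eqref{eq:drop} yields
\[
0\leq s_k-c\leq\sum_{p\geq0}b\big(\eta(1+\eta)^pk\big)\qquad(k\leq N/2).
\]
For $a>0$, monotonicity gives $\sum_{k\geq1}b(ak)^2\leq a^{-1}\int_0^\infty b^2$. By Minkowski's inequality,
\begin{equation}\label{eq:upperhalf}
\Big(\frac1N\sum_{k\leq N/2}(s_k-c)^2\Big)^{1/2}
\leq\sum_{p\geq0}\big(\eta(1+\eta)^p\big)^{-1/2}\Big(\frac1N\int_0^\infty b^2\Big)^{1/2}.
\end{equation}
The series converges, and its sum depends only on $\eta$.

The family $(A_i^*)$ is also $\kappa$-expanding, as one sees by replacing $P$ with $1-P$ in \eqref{eq:exp}. Apply the same argument to this family and to $h^{-1}$. This replaces $B_i$ by $B_i^*$ and leaves $b$ unchanged. It bounds the differences $s_{N-\lfloor N/2\rfloor}-s_k$, for $k>N/2$, as in \eqref{eq:upperhalf}. For these $k$ we have $s_k\leq c\leq s_{N-\lfloor N/2\rfloor}$, so the same bound holds for $c-s_k$. Together with \eqref{eq:bnorm}, this proves the theorem.
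\end{proof}

\paragraph{Application to harmonic metrics.}

\begin{proof}[Proof of Proposition \ref{prop:distance}]
Pair \eqref{eq:bochner} with $\Psi_j$ and use $\T=0$. This gives
\[
\tfrac12\Delta\|\Psi\|_2^2=\|\nabla\Psi\|_2^2+\sum_{i,j}\|[\Psi_i,\Psi_j]\|_2^2+\mathrm{Ric}_{jk}\tr(\Psi_j\Psi_k)\geq-C\|\Psi\|_2^2.
\]
The mean value inequality on $X$ now gives, for every harmonic metric,
\begin{equation}\label{eq:sup}
\sup_X\|\Psi_h\|_2^2\leq CE(h).
\end{equation}
Since $E(h)\leq E(H_0(\rho))\leq C$, the first bound follows, and $h$ is $C$-Lipschitz for $d$. In particular,
\[
d\big(h(o),\rho(s)h(o)\rho(s)^*\big)=d(h(o),h(so))\leq C\qquad(s\in S).
\]
By Theorem \ref{thm:coercive}, we can multiply $h$ by a constant so that $d(1,h(o))\leq C$. Then both $h$ and $H_0(\rho)$ stay within distance $C$ of the identity on $F$. The function $d(h,H_0(\rho))$ is $\Gamma$-invariant, so the second bound follows.
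\end{proof}

\section{The approximation theorem}\label{sec:flow}

We prove Theorem \ref{thm:flow}. The elements $H_t$ will solve the heat flow
\begin{equation}\label{eq:flow}
\partial_tH=\Delta H-\partial_iH\,H^{-1}\partial_iH,
\end{equation}
starting from \eqref{eq:H0}. Equivalently, $\frac12\partial_tH\,H^{-1}=\T_H$.

Fix $\rho$, and regard a smooth solution as a metric on the flat bundle pulled back to $[0,T)\times X$. The time component of $\Psi$ is then $\T$, and \eqref{eq:flat} on this product gives
\begin{equation}\label{eq:evol}
\nabla_t\Psi_j=\nabla_j\T,\qquad \nabla_t\T=\nabla_i\nabla_i\T-[\Psi_i,[\Psi_i,\T]].
\end{equation}

\paragraph{Step 1.}
We first bound the solution in operator norm on bounded time intervals.

\begin{lemma}\label{lem:apriori}
Let $T<\infty$, and let $H$ be a smooth equivariant solution of \eqref{eq:flow} on $[0,T)$, starting from $H_0(\rho)$ for a $K$-bounded $\rho$. Then $\|H\|$, $\|H^{-1}\|$ and $\|dH\|$ are bounded on $[0,T)\times F$ by a constant independent of $\rho$.
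\end{lemma}

\begin{proof}
The matrix $\partial_iH\,H^{-1}\partial_iH$ is positive semidefinite. Duhamel's formula therefore gives $H_t\leq e^{t\Delta}H_0(\rho)$. A direct computation shows that $H^{-1}$ also solves \eqref{eq:flow}, so $H_t^{-1}\leq e^{t\Delta}(H_0(\rho)^{-1})$. Both right sides are bounded on $[0,T)\times F$ by the heat kernel estimate.

It remains to bound $\Psi$. Let $m(t)$ be the maximum of $\langle\xi,\Psi(v)\xi\rangle$ over $x\in X$ and unit vectors $v\in T_xX$, $\xi\in(V_\rho)_x$. This is also the maximum of $\|\Psi(v)\|$, because $v$ can be replaced by $-v$. At a maximizer, $\Psi(v)\xi=m\xi$ and $\Psi(v)\leq m$, so
\[
\langle\xi,[\Psi_i,[\Psi_i,\Psi(v)]]\xi\rangle=2\langle\Psi_i\xi,(m-\Psi(v))\Psi_i\xi\rangle\geq0.
\]
Extending $v$ and $\xi$ by parallel transport along geodesics from $x$ shows that $\langle\xi,(\nabla_i\nabla_i\Psi)(v)\xi\rangle\leq0$. The Ricci term in \eqref{eq:bochner} contributes at most $Cm$. By \eqref{eq:bochner} and \eqref{eq:evol}, we get $\langle\xi,(\nabla_t\Psi)(v)\xi\rangle\leq Cm$ at every maximizer.

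Identify the bundles at different times by $\nabla_t$-parallel transport. Then $m$ is the maximum of a smooth function over a fixed compact set. It is locally Lipschitz and satisfies $m'\leq Cm$ almost everywhere. Thus $m(t)\leq e^{Ct}m(0)$. Finally, $\|dH(v)\|\leq2\|H\|\,m(t)$ for unit $v$.
\end{proof}

\paragraph{Step 2.}
We now solve \eqref{eq:flow} in $\mathcal C^1$, for all representations at once. The map $\mathcal Q(f)=\partial_if\,f^{-1}\partial_if$ sends positive invertible elements of $\mathcal C^1$ to $\mathcal C^0$. It is bounded and Lipschitz on sets where $\|f\|_{\mathcal C^1}$ and $\sup_F\|f^{-1}\|$ are bounded.

Given such an $f$, consider the equation
\[
H_t=e^{t\Delta}f-\int_0^te^{(t-s)\Delta}\mathcal Q(H_s)\,ds.
\]
Take the set of continuous paths $(0,T_0]\to\mathcal C^1$ that are bounded by a suitable multiple of $\|f\|_{\mathcal C^1}$, and that stay within $(2\sup_F\|f^{-1}\|)^{-1}$ of $f$ in $\mathcal C^0$. By \eqref{eq:heat}, the right side preserves this set and is a contraction on it when $T_0$ is small. The time $T_0$ depends only on bounds for $\|f\|_{\mathcal C^1}$ and $\sup_F\|f^{-1}\|$.

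Start from $f=H_0$. By parabolic regularity, each component $H_t(\rho)$ is a smooth solution of \eqref{eq:flow}. The norm of $\B$ is the supremum over $\rho$, so Lemma \ref{lem:apriori} bounds the two quantities that determine $T_0$ on every bounded time interval. The solution therefore exists in $\mathcal C^1$ for all $t>0$.

\paragraph{Step 3.}
Fix $\rho$ and a harmonic metric $h$ for the rest of this section. We use $\|\cdot\|_{L^2}$ and $\langle\cdot,\cdot\rangle_{L^2}$ for the norm and real inner product obtained by integrating those of $\tr$ over $X$.

Let $k$ be another smooth metric, and put $U=\frac12\log(kh^{-1})$. The metrics $h_\theta=e^{2\theta U}h$, for $0\leq\theta\leq1$, form the pointwise geodesic from $h$ to $k$. The endomorphism $U$ is self-adjoint for each $h_\theta$, and $\|U\|_2=\frac12d(h,k)$. The map $e^{\theta U}$ is an isometry from $(V_\rho,h)$ to $(V_\rho,h_\theta)$.

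\begin{lemma}\label{lem:convex}
Let $\beta(k)=-2\langle\T_k,U\rangle_{L^2}$ and $u=e^U$. Then $0\leq E(k)-E(h)\leq\beta(k)$, and
\[
\|u^*\nabla_k-\nabla_h\|_{L^2}^2+\|u^*\Psi_k-\Psi_h\|_{L^2}^2\leq\tfrac12\beta(k).
\]
\end{lemma}

\begin{proof}
On the fixed Hermitian bundle $(V_\rho,h)$, write
\[
e^{-\theta U}\circ D\circ e^{\theta U}=\nabla^\theta+\Psi^\theta.
\]
This is the pullback of the splitting for $h_\theta$. Differentiating in $\theta$ and separating self-adjoint and skew-adjoint parts gives
\[
\partial_\theta\Psi^\theta=\nabla^\theta U,\qquad\partial_\theta\nabla^\theta=[\Psi^\theta,U].
\]
Let $e(\theta)=E(h_\theta)=\|\Psi^\theta\|_{L^2}^2$. Then $e'(\theta)=2\langle\Psi^\theta,\nabla^\theta U\rangle_{L^2}$. Integration by parts gives $e'(0)=0$ and $e'(1)=\beta(k)$. Differentiating once more,
\[
e''(\theta)=2\|\nabla^\theta U\|_{L^2}^2+2\|[\Psi^\theta,U]\|_{L^2}^2
=2\|\partial_\theta\Psi^\theta\|_{L^2}^2+2\|\partial_\theta\nabla^\theta\|_{L^2}^2.
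\]
The first assertion follows from the convexity of $e$. The second follows by integrating in $\theta$ and applying the Cauchy--Schwarz inequality.
\end{proof}

\paragraph{Step 4.}
Write $H_t$ for $H_t(\rho)$, $\T_t$ for its tension, and $U_t=\frac12\log(H_th^{-1})$. Put
\[
w(t)=\|U_t\|_{L^2}^2=\frac14\int_Xd(h,H_t)^2.
\]
The first variation formula for the distance and Lemma \ref{lem:convex} give
\[
w'(t)=2\langle\T_t,U_t\rangle_{L^2}=-\beta(H_t)\leq-\big(E(H_t)-E(h)\big)\leq0.
\]
From \eqref{eq:evol} we obtain
\[
\frac d{dt}E(H_t)=-2\|\T_t\|_{L^2}^2,\qquad
\frac d{dt}\|\T_t\|_{L^2}^2=-2\|\nabla\T_t\|_{L^2}^2-2\|[\Psi,\T_t]\|_{L^2}^2.
\]
Thus the energy and $\|\T_t\|_{L^2}$ are nonincreasing. Integrating the inequality for $w'$ gives $E(H_t)-E(h)\leq w(0)/t$. It follows that
\[
t\,\|\T_t\|_{L^2}^2\leq2\int_{t/2}^t\|\T_s\|_{L^2}^2\,ds=E(H_{t/2})-E(H_t)\leq\frac{2w(0)}t.
\]
Therefore
\[
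\tfrac12\beta(H_t)\leq\|\T_t\|_{L^2}\sqrt{w(t)}\leq\frac{\sqrt2\,w(0)}t.
\]
Lemma \ref{lem:convex} now gives \eqref{eq:approx}, and Theorem \ref{thm:flow} is proved. \qed

\section{Appendix}

\subsection{Proof of Proposition \ref{prop:BMexp}}

\paragraph{A single subspace.}
Fix an orthogonal projection $P$ of rank $k$, with $1\leq k\leq N-1$, and put $q=k(N-k)$. Let $L_s=G_{\lambda,\tau}(s)^{-1}$. Let $Q_s$ be the orthogonal projection onto the range of $L_sP$, and put $V_s=N\Tr((1-P)Q_s)$.

\begin{lemma}\label{lem:laplace}
For $t,\vartheta>0$, we have $\mathbb Ee^{-\vartheta V_t}\leq\big((1-e^{-\lambda t})\,\vartheta\big)^{-q}$.
\end{lemma}

\begin{proof}
Let $Q$ be a projection and $A$ a small matrix, written in blocks for $\mathrm{ran}\,Q\oplus\ker Q$. The range of $(1+A)Q$ is the graph of $M=A_{21}(1+A_{11})^{-1}$. The projection onto this graph is
\[
Q+M+M^*+MM^*-M^*M+O(\|A\|^3).
\]
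We use this expansion in It\^o's formula, with the increment $A=-i\,dZ-\frac12(\lambda-\tau)\,ds$. The scalar drift has no off-diagonal block, and $(1-Q)\,dZ\,Q\,dZ\,Q=0$ by \eqref{eq:ito}. Hence, with $dM=-i(1-Q)\,dZ\,Q$,
\[
dQ=dM+dM^*+\lambda\Big(\frac kN-Q\Big)ds.
\]
It follows that $dV=\lambda(q-V)\,ds+d\mathcal M$, where $\mathcal M$ is a martingale. By \eqref{eq:ito},
\[
d\langle\mathcal M\rangle=2\lambda N\|QP(1-Q)\|_{\HS}^2\,ds\leq2\lambda V\,ds.
\]
Here we used $(QP(1-Q))^2=0$ and $\|P(1-Q)\|_{\HS}^2=\Tr((1-P)Q)$.

Let $y$ solve $y'=\lambda y(1+y)$ on $[0,t]$, with $y(t)=\vartheta$. It\^o's formula shows that
\[
\exp\Big(-y(s)V_s+\lambda q\int_0^sy\Big)
\]
is a supermartingale, and it starts at $1$. Since $\lambda y=y'/(1+y)$, we get
\[
\mathbb Ee^{-\vartheta V_t}\leq\Big(\frac{1+y(0)}{1+\vartheta}\Big)^q.
\]
Finally, $y/(1+y)$ is proportional to $e^{\lambda s}$ and is less than $1$ at $s=t$. Thus $1+y(0)\leq(1-e^{-\lambda t})^{-1}$.
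\end{proof}

\paragraph{All subspaces.}
Write $L_i=G_i^{-1}$, and let $V^{(1)},V^{(2)}$ be the corresponding independent copies of $V_t$. Markov's inequality and Lemma \ref{lem:laplace} with $\vartheta=1/\varepsilon$ give
\begin{equation}\label{eq:smallball}
\mathbb P\big(V^{(1)}+V^{(2)}\leq\varepsilon q\big)\leq(C\varepsilon^2)^q,
\end{equation}
where $C$ depends only on $\lambda t$.

Choose $K\geq1$ such that, almost surely, $\|L_i^{\pm1}\|\leq K$ for large $N$. Put $\delta=\sqrt\varepsilon/(16K^2)$. By a theorem of Szarek \cite{Szarek}, the projections of rank $k$ have a $\delta$-net in operator norm with at most $(C_0/\delta)^{2q}$ elements, for a universal $C_0$. So the probability that the event in \eqref{eq:smallball} occurs for some $P$ in the net is at most $(C'\varepsilon)^q$.

Fix $\varepsilon<1$ with $C'\varepsilon\leq1/2$. Since $q\geq N-1$, these probabilities are summable over $k$ and $N$. Almost surely, for large $N$, we therefore have $V^{(1)}+V^{(2)}>\varepsilon q$ at every point of every net.

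Put $l=\min(k,N-k)$, so that $q/N\geq l/2$. The projection onto the range of $L_iP$ is $L_iP(PL_i^*L_iP)^{-1}PL_i^*$, with the inverse taken on the range of $P$. Hence $V^{(i)}\leq NK^2\|(1-P)L_iP\|_{\HS}^2$. At each point of the net,
\[
\Big(\sum_{i=1}^2\|(1-P)L_iP\|_{\HS}^2\Big)^{1/2}\geq\frac{\sqrt{\varepsilon l/2}}K.
\]
Two projections $P,P'$ of rank $k$ differ by a matrix of rank at most $2l$. If $\|P-P'\|\leq\delta$, replacing $P$ by $P'$ therefore changes the left side by at most $4K\delta\sqrt l=\sqrt{\varepsilon l}/(4K)$. This proves \eqref{eq:exp} for all projections, with $\kappa=\varepsilon/(5K^2)$. \qed

\subsection{Proof of Proposition \ref{prop:counter}}

We define representations through the free quotient, by specifying two invertible matrices. Choose pairs $(U_1,U_2)$ of unitary $n\times n$ matrices that converge in $*$-distribution to free Haar unitaries, and that are $\kappa$-expanding for a fixed $\kappa$. Independent Haar unitaries have both properties with probability tending to one. The first is Voiculescu's theorem \cite{Voiculescu}. The second follows from the spectral gap of Hastings \cite{Hastings} and the identity $\|[U,P]\|_2^2=2\|(1-P)UP\|_2^2$.

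Let $J$ be the nilpotent shift of size $n$, and set
\[
A_i=1+\tfrac12U_i,\qquad A_i'=1+\tfrac12J\otimes U_i\qquad(i=1,2).
\]
These matrices and their inverses have norm at most $2$. The shift converges in $*$-distribution to a Haar unitary, so $(J\otimes U_1,J\otimes U_2)$ also converges to free Haar unitaries. The two pairs therefore have the same limit.

The first pair is expanding, hence irreducible. Let $h$ be its harmonic metric, and choose $\gamma\in\Gamma$ mapped to the first free generator. Weyl's inequalities between eigenvalues and singular values give
\[
d(h(o),h(\gamma o))^2\geq\frac4n\sum_{j=1}^n\log^2|\lambda_j(A_1)|
\longrightarrow\frac4{2\pi}\int_0^{2\pi}\log^2\big|1+\tfrac12e^{i\theta}\big|\,d\theta>0.
\]
By \eqref{eq:sup}, the energies are bounded away from zero for large $n$.

The second pair is simultaneously conjugate to pairs arbitrarily close to $(1,1)$, because $J$ is conjugate to $\varepsilon J$ for every $\varepsilon>0$. Irreducible pairs are dense. So we can find an irreducible pair within $1/n$ of $(A_1',A_2')$ in operator norm that is conjugate to a pair within $1/n$ of $(1,1)$. This perturbation does not change the limiting $*$-distribution. For the conjugated representations, the metrics \eqref{eq:H0} tend to $1$ in $C^1$ on $F$, so their energies tend to zero. The minimal energy is invariant under conjugation, and hence it tends to zero too. \qed

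\end{document}
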